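\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\def\B{{\mathcal{BK}}}

\begin{document}
\title{Orbits of the Berenstein-Kirillov group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cactus group acts on semistandard tableaux through the Berenstein-Kirillov group. We determine all measurable invariants of this action on real Gelfand-Tsetlin patterns. For $n\ge5$ there is a dichotomy: either an outer diagonal splits off, reducing the problem to $n-1$, or the only invariants are the shape, the weight up to order, and the smallest gap. We deduce that most large tableaux in an explicit cone have an orbit which is equidistributed in, and fills a positive proportion of, the set of tableaux with the same three invariants. We also show that the Berenstein-Kirillov groups are virtually torsion-free.
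\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Berenstein-Kirillov group}
The Bender-Knuth moves $t_1,\dots,t_{n-1}$ act on semistandard tableaux with entries at most $n$. The group $\B_n$ that they generate was introduced in \cite{BK}. Chmutov, Glick and Pylyavskyy \cite{CGP} showed that it is a quotient of the cactus group of Henriques and Kamnitzer \cite{HK}. Cactus group actions on crystals compute the monodromy of Bethe vectors over real parameters \cite{W,HKRW}, so their orbits describe the components of the corresponding real covers.

\subsection{The orbit problem}
Which tableaux can be transformed into one another by Bender-Knuth moves? Standard tableaux of a given shape form one orbit. Liao and Rybnikov \cite{LR} proved that the group induced on them is alternating or symmetric, unless the shape is a hook or self-conjugate. Hooks were treated by Lim and Yacobi \cite{LY}.

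Much less is known for other weights. Sufficient conditions for transitivity appear in \cite{C}. Borodin \cite{Bo} studied the problem for $\mathfrak{sl}_2$, that is, for two rows. He found several invariants and classified the orbits in some special families. In this paper we solve the problem for every $n$ in the limit of large tableaux, up to sets of measure zero.

\subsection{Patterns and their depth}
A \emph{pattern} is any real array $x=(x^k_i)_{1\le i\le k\le n}$, with rows $x^1,\dots,x^n$. Its \emph{gaps} are the numbers $x^{k+1}_i-x^k_i$ and $x^k_i-x^{k+1}_{i+1}$. It is a \emph{Gelfand-Tsetlin pattern} if these are nonnegative. We identify a tableau with the pattern whose $k$th row is the shape formed by its entries $\le k$. The \emph{shape} of $x$ is $\lambda=x^n$. Its \emph{weight} $\mu$ consists of the \emph{multiplicities} $\mu_k=|x^k|-|x^{k-1}|$, where $|\cdot|$ is the sum of entries.

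By \cite{BK}, the move $t_k$ changes only the $k$th row, according to
\begin{equation}\label{eq:t}
x^k_i\mapsto \min(x^{k+1}_i,x^{k-1}_{i-1})+\max(x^{k+1}_{i+1},x^{k-1}_i)-x^k_i,
\end{equation}
with nonexistent entries omitted. It swaps $\mu_k$ and $\mu_{k+1}$. This formula defines an action of $\B_n$ on all patterns, which preserves Lebesgue measure.

The \emph{depth} $W(x)$ is the smallest gap of $x$. It is invariant, since \eqref{eq:t} exchanges the distances from an entry to its least upper and greatest lower neighbor. The depth is the tropical form of the potential in \cite{BKaz}, and is analogous to the border thickness in \cite{Bo}.

The move $t_2$ is linear on each side of the hyperplane $x^1_1=x^3_2$. Call $x$ \emph{upper split} if $x^1_1\ge x^3_2$ holds throughout its orbit, \emph{lower split} if $x^1_1\le x^3_2$ does, and \emph{mixed} otherwise.

\subsection{The main results}
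Fix a set $m=\{m_1>\dots>m_n\}$ and $\lambda\in\mathbb R^n$ with $|\lambda|=|m|$. Let $X(\lambda,m)$ be the set of patterns of shape $\lambda$ whose weight is an ordering of $m$. It is a union of $n!$ affine spaces of dimension $d=\binom{n-1}2$.

\begin{thm}\label{thm:main}
Let $n\ge5$. Every measurable $\B_n$-invariant function on the mixed patterns in $X(\lambda,m)$ agrees almost everywhere with a function of the depth. For $n=4$ the same holds for almost every $\lambda$, once the patterns with finite orbit are removed.
\end{thm}

For $n\le3$ the group is finite. The split patterns are described recursively. Let $\bar x^k_i=x^{k+1}_{i+1}$; for a tableau, this deletes the first row. A pattern is determined by the pair $(\mu,\bar x)$, which may be arbitrary.

\begin{thm}\label{thm:split}
Let $n\ge3$. A pattern $x$ with distinct multiplicities is upper split if and only if $(g\bar x)^2_1\le\min\mu$ for all $g\in\B_{n-1}$. In this case its orbit is $S_n\mu\times\B_{n-1}\bar x$.
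\end{thm}

Lower split patterns are symmetric to these. Together the two theorems give the ergodic decomposition of the action for all $n$. The following consequence applies, for instance, to $\lambda=(20,15,10,5,0)$ and $m=\{14,12,10,8,6\}$.

\begin{cor}\label{cor:cone}
Suppose that $n\ge5$ and
\begin{equation}\label{eq:cone}
(n-1)\min\mu<|\lambda|-\lambda_1,\qquad (n-1)\max\mu>|\lambda|-\lambda_n.
\end{equation}
Then the depth is the only measurable invariant of the Gelfand-Tsetlin patterns in $X(\lambda,m)$.
\end{cor}

Next we return to tableaux. Let $\mathcal T_N$ be the set of tableaux with entries at most $n$ and at most $N$ boxes that satisfy \eqref{eq:cone}. Let $[T]$ be the set of tableaux with the same shape, depth, and weight up to order as $T$.

\begin{thm}\label{thm:tab}
Let $n\ge5$, let $\epsilon>0$, and let $\psi$ be a continuous function on patterns. There is $c>0$ such that, for large $N$, all but a fraction $\epsilon$ of the tableaux $T\in\mathcal T_N$ have the following properties:
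\begin{enumerate}
\item the orbit of $T$ contains at least a fraction $c$ of $[T]$;
\item the averages of $\psi(\cdot/N)$ over the orbit and over $[T]$ differ by less than $\epsilon$.
\end{enumerate}
\end{thm}

Our last result concerns relations of the form $g^k=I$, such as those in \cite{BK,CGP}.

\begin{thm}\label{thm:torsion}
There is a homomorphism $\B_n\to S_n\times S_{n-1}\times\dots\times S_2$ with torsion-free kernel. In particular, $g\in\B_n$ has finite order if and only if $g^{\operatorname{lcm}(1,\dots,n)}=I$.
\end{thm}

\begin{rmk}
We do not classify every orbit of tableaux. There are further arithmetic invariants, such as the greatest common divisor of the differences between gaps. Also, Theorem \ref{thm:main} says nothing about repeated multiplicities or about null sets of patterns.
\end{rmk}

\begin{rmk}
Our overall strategy is the one Goldman \cite{G} used for mapping class groups. We find group elements that rotate a family of circles, and then show that the circles connect almost all points. Rotations of polygons of this kind are known as ultradiscrete QRT maps \cite{O}. Related piecewise-linear dynamics on spheres is studied in \cite{F}.
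\end{rmk}

\section{Background}

\subsection{Symmetries}
We write $r_+=\max(r,0)$. The first $k$ rows of $x$ form a pattern $x|_k$, of depth $W_k$. Two symmetries commute with every $t_k$.
\begin{itemize}
\item \emph{Duality} is the map $x^k_i\mapsto-x^k_{k+1-i}$. It preserves depth and negates the weight.
\item \emph{Translation} adds a multiple of the pattern $\rho^k_i=k+1-2i$, which has weight zero and all gaps equal to $1$.
\end{itemize}
The $t_k$ are also homogeneous and commute with adding a constant to all entries. So the identities below need only be checked on tableaux.

\subsection{Crystal reflections}
Let $q_k=t_1(t_2t_1)\cdots(t_k\cdots t_1)$. By \cite{BK}, the involution $s_k=q_kt_1q_k$ is the Lascoux-Sch\"utzenberger operator. It changes only $x^k$, and swaps $\mu_k$ and $\mu_{k+1}$. We use its cyclic description, familiar from the periodic box-ball system \cite{KTT}.

Take $k=3$. Discard the columns containing both $3$ and $4$. Row $i$ of the tableau then contains $3^{\varphi_i}4^{\varepsilon_i}$, where
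\[\varphi_i=x^3_i-\max(x^4_{i+1},x^2_i),\qquad \varepsilon_i=\min(x^4_i,x^2_{i-1})-x^3_i.\]
Write rows $3,2,1$ around a circle and repeatedly cancel adjacent pairs $43$. The surviving letters are all equal, and $s_3$ flips them. Since cancelled letters are unchanged, $s_3$ cannot decrease
\begin{equation}\label{eq:mins}
\min(\varphi_1,\varepsilon_2),\qquad\min(\varphi_2,\varepsilon_3),\qquad\min(\varphi_3,\varepsilon_1).
\end{equation}
Being an involution, it preserves these numbers.

\subsection{Active rows and normal patterns}
Let $m=\{m_1>\dots>m_k\}$, and call $m_2,\dots,m_{k-1}$ \emph{inner}. A row $y\in\mathbb R^k$ with $|y|=|m|$ is \emph{regular} for $m$ if it is strictly decreasing and satisfies the dominance inequalities
\[y_1+\dots+y_j>m_1+\dots+m_j\qquad(j<k).\]
The weight map sends a Gelfand-Tsetlin polytope onto a permutohedron, and hence interior onto interior. So for any ordering of $m$, the regular rows are the shapes of the patterns of that weight with positive gaps. A regular row is \emph{active} if $y_2>m_k$ and $y_{k-1}<m_1$.

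If $y$ is weakly decreasing and weakly dominates $m$, then
\begin{equation}\label{eq:horn}
\begin{gathered}
y_1+y_3>m_2+m_4,\qquad y_1+y_2+y_4>m_1+m_3+m_5,\\
y_1+y_3+y_5>m_2+m_4+m_6,
\end{gathered}
\end{equation}
whenever these entries exist. Indeed, twice the left sides are at least $y_1+\dots+y_4$, $y_1+(y_1+\dots+y_5)$ and $y_1+\dots+y_6$, respectively.

For $y$ regular and $b\in m$, let $\Omega_0(y,b)$ be the set of rows $v$ that are regular for $m\setminus b$ and \emph{strictly interlace} $y$, meaning $y_i>v_i>y_{i+1}$. This set is nonempty, convex and relatively open. Let $\Omega(y,b)$ be its subset of active rows. We will often use that moving $v$ in a direction $e_i-e_j$ with $i<j$ preserves dominance.

\begin{lem}\label{lem:descent}
Let $k\ge4$.
\begin{enumerate}
\item If $b\ne m_1$ and $y_2>\ell=\min(m\setminus b)$, then some $v\in\Omega_0(y,b)$ has $v_2>\ell$.
\item If $y$ is active and $b$ is inner, then $\Omega(y,b)\ne\emptyset$.
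\end{enumerate}
\end{lem}
\begin{proof}
(1) Maximize $v_2$ on the closure, and suppose that $v_2\le\ell$. Then $v_j=y_{j+1}$ for $j\ge3$, and $v_1\in\{m_1,y_2\}$. If $v_1=m_1$, dominance gives $v_2>\ell$. If $v_1=y_2$, then $v_2=y_1+y_3-b>m_2+m_4-b\ge\ell$. Both are contradictions.

(2) The open sets $\{v_2>m_k\}$ and $\{v_{k-2}<m_1\}$ cover the connected set $\Omega_0(y,b)$. They are nonempty by (1) and duality, so they meet.
\end{proof}

Call a pattern \emph{normal} if $\{\mu_1,\mu_2\}$ consists of its largest and smallest multiplicities, and its depth is attained only between its first two rows. At depth $0$ the second row is $(m_1,m_k)$ and all higher rows are active. Conversely, by Lemma \ref{lem:descent}, every active row is the shape of a normal pattern of depth $0$. In a normal pattern $x^3_2$ lies strictly between $\mu_1$ and $\mu_2$. Any pattern with this last property is mixed, as one sees by applying $t_1$.

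\section{Split patterns}

\begin{proof}[Proof of Theorem \ref{thm:split}]
For $2\le k<n$, let $(D_k)$ be the inequality $x^{k-1}_1\ge x^{k+1}_2$. Where it holds, $t_k$ acts on $\bar x$ as $t_{k-1}$. The move $t_1$ always fixes $\bar x$.

Let $\bar\mu$ be the weight of $\bar x$. For $j\ge2$ put $c_j=\bar x^j_1-\bar x^{j-1}_1$ and $\Psi_j=\sup_{g\in\B_j}(g\bar x)^2_1$. Then
\begin{equation}\label{eq:psi}
\bar\mu_i+c_j\le\Psi_j\qquad(i<j).
\end{equation}
To see this, move $\bar\mu_i$ to the first position, which does not affect $c_j$. Then apply $t_{j-1},\dots,t_2$ in turn. By \eqref{eq:t}, after $t_l$ the new $c_l$ is at least the old $c_{l+1}$. We also have the identity
\begin{equation}\label{eq:tele}
x^{k-1}_1-x^k_2=\sum_{l=1}^{k-2}(\mu_l-\bar\mu_l-c_{l+1})+(\mu_{k-1}-\bar\mu_1).
\end{equation}

Suppose that $\Psi_{n-1}\le\min\mu$. By \eqref{eq:psi}, the right side of \eqref{eq:tele} is at least $c_k$, and this is $(D_k)$. Thus all $(D_k)$ hold on $S_n\mu\times\B_{n-1}\bar x$, so this set is invariant and upper split. It is a single orbit, because the conjugates of $t_1$ fix $\bar x$ and generate all permutations of $\mu$.

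Conversely, let $x$ be upper split, so that $(D_2)$ holds on its orbit. Let $k\ge3$ and assume that $(D_j)$ holds on the orbit for all $j<k$. Moving any of $\mu_1,\dots,\mu_k$ to the first position, and then acting by $t_2,\dots,t_{k-1}$, shows that $\Psi_{k-1}\le\min(\mu_1,\dots,\mu_k)$. If $k=n$ we are done.

Otherwise, as the multiplicities are distinct, \eqref{eq:psi} and \eqref{eq:tele} give $x^{k-1}_1-x^k_2>c_{k-1}$. That is, $2x^k_2<x^{k-1}_1+x^{k-1}_2$. The same holds for $t_kx$, so
\[\min(x^{k+1}_2,x^{k-1}_1)+x^{k-1}_2\le x^k_2+(t_kx)^k_2<x^{k-1}_1+x^{k-1}_2.\]
This proves $(D_k)$ and completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
Orbits of bounded sets are bounded, because shape and depth are preserved. So every $\bar x$ comes from an upper split pattern with large $\mu$. Hence $t_1\mapsto I$, $t_k\mapsto t_{k-1}$ defines a homomorphism $\B_n\to\B_{n-1}$. Iterating it, and recording the permutation of the weight at each stage, gives the required homomorphism.

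By induction on $n$, again taking $\mu$ large, its kernel fixes a nonempty open set of patterns pointwise. By Newman's theorem \cite{N}, a homeomorphism of finite order of a connected manifold that fixes a nonempty open set pointwise is the identity.
\end{proof}

\section{Patterns with four rows}

From now on the multiplicities are distinct. In this section $n=4$. The constructions apply to larger patterns through $x|_4$.

\subsection{Circles}
Write $x^3=(y_1,z,y_3)$ and $\{\mu_1,\mu_2\}=\{p>q\}$, and put $b=\mu_3$, $a=\mu_4$, $M=p+q+b$. Then $x^2=(u_1,u_2)=(p+w,q-w)$ with $w=W_2$. Define
\begin{gather*}
H=\min(\lambda_1-y_1,\,y_3-\lambda_4),\\
R=\min(\lambda_2,\,M-\lambda_2-\lambda_4-H),\qquad Q=\max(\lambda_3,\,M-\lambda_1-\lambda_3+H),\\
E_1=\min(y_1-u_1,\,u_1-z,\,R-z),\qquad E_2=\min(u_2-y_3,\,z-u_2,\,z-Q),
\end{gather*}
and $E=\min(w,E_1,E_2)=\min(W_3,R-z,z-Q)$. The three numbers in \eqref{eq:mins} are
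\[\min(E_1,\lambda_1-\lambda_2-H),\qquad\min(E_2,\lambda_3-\lambda_4-H),\qquad H.\]
Thus, with $h^*=\min(\lambda_1-\lambda_2,\lambda_3-\lambda_4)$,
\begin{equation}\label{eq:W}
W=\min(E,\,H,\,h^*-H).
\end{equation}

\begin{lem}\label{lem:inv}
The moves $t_1,t_2$ preserve $H$ and $E$. The move $s_3$ preserves $w$, $H$, $E_1$ and $E_2$.
\end{lem}
\begin{proof}
Only the claims about $E_1$ and $E_2$ need proof, and they are dual. The claim for $E_2$ follows from \eqref{eq:mins} unless $\min(\varphi_2,\varepsilon_3)=\lambda_3-\lambda_4-H$. In that case, since $\varphi_3+\varepsilon_3\le\lambda_3-\lambda_4$, we have $\varepsilon_3=\lambda_3-y_3\le\varphi_2$ and $\varphi_3=H\le\varepsilon_1$. So all of row $3$ cancels, and $y_3$ is unchanged. The remaining $4$'s of row $1$ become adjacent to the remaining $3$'s of row $2$. As before, $\min(\varphi_2-\varepsilon_3,\varepsilon_1-\varphi_3)$ is preserved. Hence so is $E_2=\min(u_2-y_3,\,\varphi_2,\,\varepsilon_1+\varepsilon_3-\varphi_3)$.
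\end{proof}

Fix $\lambda$, $\mu$ and $H$, and use $(z,w)$ as coordinates. Put $\zeta=\lambda_2+\lambda_3-a$, so that $y_1=\lambda_1-H-(z-\zeta)_+$. After a translation, any level set of $E$ becomes $\{E=0\}$. This is the boundary of the convex polygon
\[Q\le z\le R,\qquad (z-p)_++(q-z)_+\le w\le y_1-p-(b-z)_+.\]
If the polygon has nonempty interior, we call the level set a \emph{circle}. Almost every pattern lies on a circle.

Let $[z_-,z_+]$ be the range of $z$ on the circle. The height of the polygon is
\[F(z)=\lambda_1-H-z-(z-\zeta)_+-\sum_{\beta\in\{p,q,b\}}(\beta-z)_+.\]
The slope of $F$ starts at $2$ and drops by $1$ at each of the \emph{breakpoints} $p,q,b,\zeta$. An end $z_\pm$ is a \emph{tip} if $F(z_\pm)=0$, and a \emph{wall} otherwise.

Measure length by $|dz|$ on the lower and upper arcs, and by $|dw|$ on walls. The total length is
\[L=2(z_+-z_-)+F(z_-)+F(z_+).\]
Lebesgue measure is $dH\,dE$ times length. So $t_1$, $t_2$ and $s_3$ map circles isometrically to circles. On vertical chords, $t_1$ preserves direction and $t_2$ reverses it. Therefore $s_1$ and $s_2$ preserve direction, while $\theta=(t_1t_2)^3$ flips every chord.

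\subsection{Rotations}
For $\beta\in\{p,q,b\}$, let $\hat\beta$ be the point of $[z_-,z_+]$ nearest to $\beta$.

\begin{lem}\label{lem:rot}
For almost every circle and all $\beta,\beta'\in\{p,q,b\}$, some element of $\B_4$ rotates the circle by $\hat\beta'-\hat\beta$.
\end{lem}
\begin{proof}
Let $P_\beta$ be the point of the lower arc with $z=\hat\beta$. The moves $s_1,s_2$ preserve orientation and send each $P_\beta$ to $P_\beta$.

On the circle, $\{E_1=0\}$ is the counterclockwise arc from $P_p$ to $\theta P_b$, and $\{E_2=0\}$ is the one from $\theta P_b$ to $P_q$. The coordinate $w$ is minimal at $P_p$ and $P_q$, and maximal at $\theta P_b$. By Lemma \ref{lem:inv}, $s_3$ therefore preserves orientation and sends $P_p,P_q,\theta P_b$ to $P_p,P_q,\theta P_a$. So $\theta s_3\theta$ preserves orientation and sends $P_b$ to $P_a$.

Now start at $P_\beta$, and use $s_1,s_2$ to reorder the first three multiplicities as needed. Exchange $\beta'$ with $a$ by $s_3$, then $\beta$ with $\beta'$ by $\theta s_3\theta$, then $a$ with $\beta$ by $s_3$. We arrive at the point $P_{\beta'}$ of the original circle.
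\end{proof}

\begin{ex}
Take $\lambda=(12,8,4,0)$, $\mu=(9,3,7,5)$, $H=1$ and $E=0$. Then $F(z)=2-|z-7|$ on $[5,8]$, so $L=7$. Here $(\hat p,\hat q,\hat b)=(8,5,7)$, and the rotations connect all seven tableaux on the circle.
\end{ex}

Call a circle \emph{live} if $\hat p,\hat q,\hat b$ are not all equal. A live circle is a \emph{triangle} if $F$ is affine on $[z_-,z_+]$ and vanishes at an end. In that case the slope is $\pm1$, and Lemma \ref{lem:rot} gives a rotation by $z_+-z_-=L/3$. All other live circles are called \emph{twisting}. They fill an open set.

\begin{lem}\label{lem:irr}
Fix $\mu$ and let $\lambda,H,E$ vary. Near almost every twisting circle, one of the ratios $(\hat\beta'-\hat\beta)/L$ is a nonconstant ratio of affine functions. Hence almost every twisting circle has an irrational rotation in $\B_4$.
\end{lem}
\begin{proof}
Translate so that $E=0$. The numbers $\alpha=\lambda_1-H$, $\omega=-\lambda_4-H$ and $\lambda_2$ are independent, and
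\begin{gather*}
F(z)=\min(\alpha,M+\omega-z)-z-\textstyle\sum_\beta(\beta-z)_+,\qquad\zeta=M+\omega-\alpha,\\
R=\min(\lambda_2,\,M+\omega-\lambda_2),\qquad Q=\max(\zeta+a-\lambda_2,\,\lambda_2-\omega-a).
\end{gather*}
A wall is of the first or second kind according to the term that gives it. Suppose that all the ratios are constant on an open set where every quantity is affine.

\emph{Case 1: there are no two walls of different kinds.} Increase $\alpha$ and $\omega$ equally, along with $\lambda_2$ if the walls are of the second kind. This fixes the walls and increases $L$. So $\hat\beta=\hat\beta'$ unless $\beta$ or $\beta'$ lies beyond a tip. At most one breakpoint lies beyond each tip.

If there are two tips with one of $p,q,b$ beyond each, then $\zeta$ and the third multiplicity $\beta$ lie between them. The tips are controlled independently by $\alpha$ and $\omega$, and $L=2(z_+-z_-)$. So $(z_+-\beta)/L$ is not constant.

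Otherwise exactly one of $p,q,b$ lies beyond a tip, say the left one. The other two lie beyond $z_+$, which is a wall. Then $L=2(z_+-z_-)+\min(\zeta,z_+)-z_-$. As the circle is not a triangle, $\zeta<z_+$. Moving the wall changes $(z_+-z_-)/L$.

\emph{Case 2: there are two walls of different kinds.} By duality, take $z_+=\lambda_2$ and $z_-=\lambda_2-\omega-a$. Varying $\alpha$ fixes the walls, so it must fix $L$. This forces $\zeta\le z_-$, and then
\[L=2(M-a)+2z_+-6z_--\textstyle\sum_\beta\big((\beta-z_+)_++(\beta-z_-)_+\big).\]
This depends on both independent variables $z_\pm$. So it must be proportional to $z_+-z_-$, with none of $p,q,b$ between the walls. Comparing coefficients shows that exactly one of them, $\beta$, is on the left. But then $L=4(z_+-z_-)+2(\beta-a)$, and $\beta\ne a$.
\end{proof}

\subsection{Slides}
For a pattern of any size $n\geq4$ on a twisting circle, the \emph{slide} $\phi_s$ moves it a distance $s$ along the circle. A \emph{chain} is a map
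\[\Phi(x,s)=g_r\phi_{s_r}\cdots g_1\phi_{s_1}g_0x,\qquad g_j\in\B_n,\quad s\in\mathbb R^r.\]
There are countably many chains. Each is defined on an open set, where it is continuous and locally piecewise linear with integer coefficients. For fixed $s$ it is injective, and preserves measure and depth. Call two patterns \emph{equivalent} if a chain takes one to the other. We will prove the following statements about $X(\lambda,m)$.
\begin{itemize}
\item[$(A_n)$] For $n\ge5$, all normal patterns of a given depth are equivalent.
\item[$(B_n)$] For $n\ge4$, almost every mixed pattern is equivalent to a normal one.
\end{itemize}
An open set that can be reached by a chain can be reached with rational $s$. So in proving $(B_n)$ we may assume that all patterns encountered avoid any given null set. We refer to this as \emph{genericity}.

\subsection{The base of the induction}
Put $e^*=\min(\lambda_2-m_4,\,m_1-\lambda_3)$. Call $\lambda\in\mathbb R^4$ \emph{exceptional} if $m_2\ge\lambda_2$ and $\lambda_3\ge m_3$. Call it \emph{good} if $e^*>0$ and it is not exceptional. Goodness survives increasing $\lambda_2$ and decreasing $\lambda_3$.

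\begin{lem}\label{lem:live}
Consider a circle with $(p,q)=(m_1,m_4)$. If $E<e^*$, it is live. If $E=0$, $H<h^*$ and it is a triangle, then $\lambda$ is exceptional.
\end{lem}
\begin{proof}
Translate so that $E=0$. Suppose that $z_+\le m_4<\lambda_2$. Then $F$ increases up to $z_+$, so $z_+=R=\lambda_1+\lambda_3-a-H$. Hence $z_-\ge Q\ge M-a-z_+$. This contradicts $M-a>2m_4$. Dually $z_-<m_1$, so the circle is live.

For a triangle we may assume by duality that the slope is $1$, so $b,\zeta\ge z_+=R$. The second term in $R$ equals $\zeta+\lambda_1-\lambda_2-H>\zeta$. So $z_+=\lambda_2$, which gives $b\ge\lambda_2$ and $a\le\lambda_3$.
\end{proof}

\begin{prop}\label{prop:A4}
Let $\lambda$ be good. All patterns of depth $0$ in $X(\lambda,m)$ whose third row is regular and strictly interlaces $\lambda$ are equivalent.
\end{prop}
\begin{proof}
Such a pattern lies on a circle with $E=0$ and $0<H<h^*$. Use the $s_i$ to make the weight $(m_1,m_4,m_2,m_3)$. By Lemma \ref{lem:live} the circle is twisting, and its lower arc contains a normal pattern. The function $H\circ t_3=\min(\varphi_1,\varepsilon_3)$ is positive there, and vanishes on the upper arc.

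So we can slide any two of our patterns to points where $H\circ t_3$ has the same small positive value. By \eqref{eq:W}, their images under $t_3$ lie on the boundary of one polygon. This polygon has nonempty interior, since the polygons grow as $H$ decreases. Its boundary is twisting by Lemma \ref{lem:live}.
\end{proof}

\begin{prop}\label{prop:B4}
Almost every pattern with $E<e^*$ is equivalent to a normal one. In particular, $(B_4)$ holds.
\end{prop}
\begin{proof}
If $E\ge\lambda_2-m_4$ throughout an orbit, then $z\le m_4$ throughout, and the orbit is upper split. With the dual statement, this shows that every mixed orbit contains a pattern with $E<e^*$.

Take such a pattern, and arrange $(p,q)=(m_1,m_4)$. Its circle is live. By a slide, or a rotation of a triangle, we reach a point of the lower arc with $m_4<z<m_1$. There $w=E$. If $E=W$, this point is generically normal.

Suppose that $E>W$. Then the depth is attained by a gap between $\lambda$ and $y_1$ or $y_3$. If $H\ne W$, apply $t_3$. This makes $H=W$, and does not increase $E$ because $E\le w$. Next move as before, and apply $\theta$, to reach the upper arc with $m_4<z<m_1$. By duality assume that $y_3-\lambda_4=W$ there. Use $s_1,s_2$ to make $b=m_1$, so that $u_2-y_3=E$. Now $t_3$ replaces this gap by
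\[\max\big(W,\ E-(\lambda_3-\lambda_4-2W)\big).\]
Generically $h^*-2W>0$, so finitely many repetitions give $E=W$.
\end{proof}

Finally, let $\lambda$ be exceptional and $W=0$. If $a\in\{m_3,m_4\}$, put $A=\lambda_1-y_1$ and $B=\lambda_2-z$. Otherwise put $A=y_3-\lambda_4$ and $B=z-\lambda_3$. Let $C$ and $D$ be the distances from $w$ to the lower and upper ends of the chord $\{W_3\ge0\}$. The formulas for $y_1$ and $F$ give
\[H=A,\qquad A+B+C+D=\sigma:=\lambda_1+\lambda_2-m_1-m_2<h^*.\]
The move $t_1$ fixes these coordinates, while $t_2$ and $\theta$ swap $C$ and $D$. By \eqref{eq:t}, $t_3$ always swaps $A$ and $D$. If exactly one of $a,b$ lies in $\{m_1,m_2\}$, then $t_3$ fixes $B$ and $C$. Otherwise it swaps $B$ and $C$, provided that $B+C\le\lambda_2-\lambda_3$. In particular,
\begin{equation}\label{eq:swap}
\text{if }(p,q)=(m_1,m_4),\text{ then }\theta t_3\theta t_3\theta\text{ fixes }a,B,C\text{ and swaps }A,D.
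\end{equation}

\begin{prop}\label{prop:four}
Outside a null set, all mixed patterns in $X(\lambda,m)$ with infinite orbit and equal depth are equivalent.
\end{prop}
\begin{proof}
Translate to depth $0$. By Propositions \ref{prop:A4} and \ref{prop:B4}, we may assume that $\lambda$ is exceptional. Put $\ell=\lambda_2-\lambda_3$. If $B+C\le\ell$ throughout an orbit, the group only permutes $A,B,C,D$, and the orbit is finite. Otherwise $A+D<\sigma-\ell$ somewhere. After applying $t_3$ if necessary, we generically have $0<H<\sigma-\ell$. On circles with such $H$ we have $F=\sigma-H-B>0$, so they are not triangles. The proof of Proposition \ref{prop:A4} now applies to them.
\end{proof}

\section{Equivalence of normal patterns}

Let $n\ge5$, and assume the results for $n-1$. In this section we prove $(A_n)$.

\subsection{States and jumps}
Write $t=t_{n-1}$, $y=x^{n-1}$, $v=x^{n-2}$, $a=\mu_n$ and $b=\mu_{n-1}$. The move $t$ replaces $y$ by
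\[y'=c(v)-y,\qquad c_i(v)=\min(\lambda_i,v_{i-1})+\max(\lambda_{i+1},v_i).\]
Call $[\lambda_{i+1},\lambda_i]$ the $i$th \emph{slot}. Say that $v$ \emph{enters} it if $v_{i-1}<\lambda_i$ or $v_i>\lambda_{i+1}$. For generic $v$, the derivative $\partial c/\partial v_j$ is $e_j$ or $e_{j+1}$, and the indices that occur are exactly the entered slots.

A \emph{state} is a pair $(a,y)$ with $y$ active for $m\setminus a$. We require $a$ to be inner if $n\ge6$, and $y$ to be good if $n=5$. The state represents the patterns with these $a,y$ for which $x|_{n-1}$ is normal of depth $0$. By induction they are all equivalent. Call a pair $(b,v)$, or just $v$, \emph{admissible} at the state if
\begin{itemize}
\item $n\ge6$, $b$ is inner and $v\in\Omega(y,b)$; or
\item $n=5$, $v\in\Omega_0(y,b)$ and $y'$ is good for $m\setminus b$.
\end{itemize}
If moreover $v$ strictly interlaces $y'$, then $(b,y')$ is a state. It is equivalent to $(a,y)$ by $(A_{n-1})$ or Proposition \ref{prop:A4}. We call this step a \emph{jump}.

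We need the next lemma in two places, so we use the following general setting. Let $\mathcal R$ be the set of states reachable by jumps from one with $a$ inner. Call slot $j$ \emph{frozen} if $y_j$ is one of its endpoints. Assume:
\begin{quote}
$(*)$ The row $\lambda$ is strictly decreasing. At every state of $\mathcal R$, the row $y$ weakly interlaces $\lambda$, no two adjacent slots are frozen, and every admissible $v$ gives a jump.
\end{quote}
Then $\lambda$ satisfies \eqref{eq:horn}. A frozen slot is never entered, and a jump moves its entry to the other endpoint. Slots that are not frozen remain so.

For $n=5$ we distinguish two cases. Write $\lambda_3\succ m_j$ if $\lambda_3>m_j$, or if they are equal and slot $2$ is not frozen. Then $y_2,y_2'>m_j$ for all $v\in\Omega_0(y,b)$. Define $\lambda_3\prec m_j$ dually, using slot $3$; it implies $y_3,y_3'<m_j$. At least one of the two relations holds for each $j$.
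\begin{itemize}
\item In the \emph{outer case}, $\lambda_3\succ m_2$ or $\lambda_3\prec m_4$. No row $y$ or $y'$ is exceptional, so all of $\Omega(y,b)$ is admissible.
\item Otherwise we are in the \emph{central case}. By duality we then assume that $\lambda_3\succ m_4$ and $\lambda_3\prec m_3$, and we start from a state with $a=m_4$. Every regular $y$ is good for this $a$, and all of $\Omega_0(y,m_5)$ is admissible.
\end{itemize}
Also, for $n=5$, moving $v$ in the direction $e_1-e_2$ while $v_1\le\lambda_2$ neither decreases $y_2'$ nor increases $y_3'$. Hence
\begin{equation}\label{eq:push}
\text{such a move stays admissible as long as $v$ strictly interlaces $y$.}
\end{equation}

\subsection{Entering the slots}
\begin{lem}\label{lem:enter}
Under $(*)$, every slot is entered by an admissible row at some state of $\mathcal R$, except possibly slot $4$ in the central case.
\end{lem}
\begin{proof}
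Suppose that slot $i$ is never entered.

\emph{Step 1: the inequalities $v_{i-1}>y_i>v_i$ are never binding.} Suppose that $v^*$ meets every condition of admissibility, except that $v^*_i=y_i$. The other equality is dual. As $v^*$ is a limit of admissible rows, we have $y_i=\lambda_{i+1}$ and $y_i'=\lambda_i$. Perturb the other coordinates of $v^*$ so that none is an entry of $\lambda$. Then $v^*$ strictly interlaces $y'$, since slot $i+1$ is not frozen. Jump by an admissible row very close to $v^*$. At the new state all rows near $v^*$ are admissible, and some of them enter slot $i$. This is a contradiction.

We may therefore ignore these two inequalities when maximizing $v_i$ on the closure of $\Omega(y,b)$, or of $\Omega_0(y,m_5)$ in the central case. Below, jumping by a maximizer means jumping by admissible rows arbitrarily close to it. The contradictions we obtain are strict inequalities, so they survive this approximation.

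\emph{Step 2: the central case.} Take $(a,b)=(m_4,m_5)$. If $i=1$, the maximizer is $(y_1+y_2-m_5,y_3,y_4)$, which violates $v_1\le y_1$. If $i\in\{2,3\}$, the direction $e_i-e_{i-1}$ can only be blocked by the $(i-1)$st dominance inequality. This gives $v_i\ge m_i>\lambda_{i+1}$, a contradiction. From now on we exclude the central case.

\emph{Step 3: reduction to $i\le3$.} By Lemma \ref{lem:descent}, every pair of distinct inner multiplicities occurs as $(a,b)$. Let $2\le i\le n-2$. At a maximizer the direction $e_i-e_{i-1}$ is blocked. If an activity condition blocks it, then up to duality $i=3$ and $m_n\ge\lambda_3$.

Otherwise the $(i-1)$st dominance inequality is tight. Then exactly $i-1$ elements of $m\setminus\{a,b\}$ are at least $\lambda_i$, and the rest are at most $\lambda_{i+1}$. If this holds for all pairs $\{a,b\}$, all inner multiplicities lie on the same side, as there are at least three of them. Up to duality, $i=2$, $m_1\ge\lambda_2$ and $m_2\le\lambda_3$. Together with $i=1$, this leaves three cases.

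\emph{Step 4: $i=3$ and $m_n\ge\lambda_3$.} Here $v_j\le\lambda_4<m_n$ for $j\ge3$, so no dominance inequality after the first is tight. A maximizer therefore has $v_2=m_n$. Then the first one is not tight either, so $v_1=y_2$. Thus $y_2>m_1$ at every state with $a$ inner. But jumping by this maximizer gives $y_2'=v_1+v_2-y_2=m_n$.

\emph{Step 5: $i=2$, $m_1\ge\lambda_2$ and $m_2\le\lambda_3$.} A maximizer has $v_1=m_1$ and $v_j=y_{j+1}$ for $j\ge3$. Jumping by it, we reach a state with $a=m_3$ and $y_j=\lambda_{j+1}$ for $j\ge4$. Maximize again with $b=m_5$. (If $n=5$, then $m_4<y_2\le m_1$, so $\Omega(y,m_5)\ne\emptyset$ by Lemma \ref{lem:descent}(1).) We get
\[v_2=\lambda_1+\dots+\lambda_4-m_1-m_3-m_5,\]
which exceeds $\lambda_3$ by \eqref{eq:horn}.

\emph{Step 6: $i=1$.} A maximizer has $v_2=\max(y_3,m_n)$ and $v_j=y_{j+1}$ for $j\ge3$. Jumping by it, we reach a state with $a=m_2$, $y_3\le\max(\lambda_4,m_n)$, and $y_j=\lambda_{j+1}$ for $j\ge4$. Maximizing again with $b=m_4$ gives
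\[v_1\ge\lambda_1+\dots+\lambda_4-m_2-m_4-\max(\lambda_4,m_n).\]
For $n\ge6$ this exceeds $\lambda_2$ by \eqref{eq:horn}. For $n=5$, use \eqref{eq:push} at both stages to continue until $v_2=y_3$. Then $\max(\lambda_4,m_n)$ is replaced by $\lambda_4$, and again $v_1>\lambda_2$.
\end{proof}

\subsection{Proof of $(A_n)$}
Translate to depth $0$. Normal patterns correspond to states in which $y$ strictly interlaces $\lambda$. No slot is frozen, and $(*)$ is automatic. The moves $t_k$ with $k\ge3$ preserve normality, so we may fix the inner multiplicity $a$, taking $a=m_4$ in the central case. These states form a convex set. It suffices to show that each equivalence class in it is open.

Jumping by $v$ and back by a nearby $v+\eta$ translates $y$ by $c(v+\eta)-c(v)$. Join $i$ and $j$ by an edge if some generic admissible row, at some state of $\mathcal R$, enters both slots. Small translations along $e_i-e_j$ are then equivalences near that state. A fixed sequence of jumps acts near the initial state by $y\mapsto\pm y+\text{const}$. So they are also equivalences near the initial state, and we are done if the graph is connected.

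Suppose first that we are not in the central case. A generic row enters at least one of any two adjacent slots. If the graph is disconnected, Lemma \ref{lem:enter} shows that its components are the odd and the even slots, and that each generic admissible row enters exactly one of these sets. Take a row entering the even slots, so that $v_1<\lambda_2$ and $v_2>\lambda_3$. Move it along $e_1-e_2$. As soon as one of these inequalities reverses, it enters slots of both parities. By \eqref{eq:push}, it can be stopped earlier only if $n\ge6$ and $m_n\ge\lambda_3$. But then every admissible row enters slot $2$, so no odd slot is entered. Hence the graph is connected.

In the central case, Steps 1 and 2 above need no jumps, as nothing is frozen. So at every state $(m_4,y)$ the slots $1,2,3$ are entered by rows of the convex set $\Omega_0(y,m_5)$. They are connected in the graph, since crossing one hyperplane $v_j=\lambda_{j+1}$ changes only one of the three derivatives of $c$. Hence all such states with the same $y_4$ are equivalent.

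Now take $b=m_2$. The infimum of $v_3$ on $\Omega_0(y,m_2)$ is $y_4$, since otherwise the minimizer would be $(y_1,y_2,y_3+y_4-m_2)$, although $y_3<m_2$. So there are rows with $v_3<\lambda_4$. If one of them is admissible, the graph is connected.

If not, $y'$ is exceptional for all of them. Take the corresponding pattern with $(p,q)=(m_1,m_5)$ and $W_2=0$. Apply $t$, then the element in \eqref{eq:swap}, then $t$. We obtain a state $(m_4,y'')$ with
\[y_4''=y_4-v_3+\min(\lambda_4,\,m_5-y_1'+v_1).\]
Here $y_1'$ depends only on $y_1$ and $v_1$. So $y_4''$ sweeps out an interval as $v$ moves along $e_2-e_3$. By continuity, the same group element gives an overlapping interval for every state near $y$. All these states are equivalent. \qed

\section{From mixed patterns to normal ones}

We now prove $(B_n)$ for $n\ge5$. The difficulty is that the depth may be attained between the top two rows. Put $w=W_{n-1}$ and $\gamma_j=\min(\lambda_j-y_j,\,y_j-\lambda_{j+1})$. Extending the earlier term, call slot $j$ \emph{frozen} if $\gamma_j\le w$. By translation we may speak of states $(a,y,w)$ of any depth.

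\subsection{Centered patterns}
Call $x$ \emph{centered} if both $x|_{n-1}$ and $(tx)|_{n-1}$ are normal, and if in addition $\mu_3=m_3$ when $n=5$.

\begin{lem}\label{lem:center}
Almost every pattern for which $x|_{n-1}$ is equivalent to a normal pattern is equivalent to a centered one, with no larger $w$ and no new frozen slots.
\end{lem}
\begin{proof}
We alternately make $x|_{n-1}$ normal and apply $t$. After $t$ the pattern $x|_{n-1}$ is mixed, so $(B_{n-1})$ lets us continue. Whenever $w$ is attained only within $x|_{n-2}$, formula \eqref{eq:t} shows that $t$ neither increases $w$ nor freezes a slot. After at most two rounds, and perhaps $t_3$, we have $\{\mu_1,\mu_2\}=\{m_1,m_n\}$, with $\mu_3=m_3$ if $n=5$.

If $x$ is not centered, then generically $(tx)|_{n-1}$ has depth $w'<w$. Translate so that $w'=0$. Then $v$ is active and weakly interlaces $y'$. It lies in the closure of $\Omega(y',a)$, which is nonempty by Lemma \ref{lem:descent}. If $n\ge6$ or $y'$ is good, we can make $(tx)|_{n-1}$ normal with row $n-2$ arbitrarily close to $v$. The result is centered, since the gaps between $y$ and $v$ exceed $w>0$.

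If $n=5$ and $y'$ is exceptional, make $(tx)|_4$ normal in any way, with $m_3$ third, and repeat. The next row cannot also be exceptional at its own depth. Indeed, this property forces $v_2\ge m_3$ when the omitted multiplicity is $m_4$, and $v_2\le m_3$ when it is $m_2$.
\end{proof}

\subsection{Proof of $(B_n)$}
Only $t_1$ and $t_3$ affect $x^1_1-x^3_2$. So a generic mixed orbit contains a pattern with $x|_4$ mixed, and Lemma \ref{lem:center} applies to it by $(B_{n-1})$. Let $\mathcal N$ be the set of patterns not equivalent to a normal one. Suppose for a contradiction that the centered patterns in $\mathcal N$ have positive measure. Let $r$ be least such that those with $r$ frozen slots have positive measure. Then $r\ge1$, because a centered pattern with no frozen slot is normal.

\emph{Step 1: a minimal counterexample.} For given $a,b$, centered patterns with the same triple $(y,v,w)$ are equivalent. Lowering $w$ in such a triple gives another such triple. Call a triple, or a state, \emph{bad} if each of its neighborhoods contains a set of positive measure representing patterns in $\mathcal N$. Badness is a closed condition and is preserved by jumps.

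Choose a bad triple with $r$ frozen slots, and with $y_j\ne y_j'$ in each of them. If $r=1$, also choose the ratio
\begin{equation}\label{eq:ratio}
(w-\gamma_j)/|y_j-y_j'|
\end{equation}
within $1/2$ of its infimum over such triples with the same frozen slot. Now replace $w$ by the smallest value for which the triple is bad. By minimality of $r$, this value exists and the same slots remain frozen. Translate so that $w=0$.

\emph{Step 2: widening the frozen slots.} Let slot $j$ be frozen. As $v$ strictly interlaces $y$ and $y'$, formula \eqref{eq:t} gives
\[\{y_j,y_j'\}=\{\lambda_j-\gamma_j,\ \lambda_{j+1}+\gamma_j\},\]
with $v_{j-1}$ above and $v_j$ below both numbers. So frozen slots are not adjacent. Define $\tilde\lambda$ by replacing $\lambda_j,\lambda_{j+1}$ with these two numbers, in each frozen slot. Then $\tilde\lambda$ is strictly decreasing, and $y,y'$ weakly interlace it.

From now on, admissibility, entering, and the outer and central cases refer to $\tilde\lambda$. We start from one of the states $(a,y)$, $(b,y')$, choosing the one that omits $m_4$ in the central case. As long as no admissible row enters a frozen slot, the jumps for $\lambda$ and $\tilde\lambda$ agree, and they lead to bad states.

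\emph{Step 3: a frozen slot is entered.} Suppose that in this way we reach a state where an admissible $v$ enters a frozen slot $j$. Apply the true move $t$, and let $w'\le0$ be the depth of $(tx)|_{n-1}$. We claim that, for almost all nearby patterns, $tx$ is equivalent to the state $(b,y',w')$. For $n\ge6$ this follows by induction, as $(tx)|_{n-1}$ is mixed.

For $n=5$, let $\tilde y'$ be the good row computed with $\tilde\lambda$. By \eqref{eq:t}, $y'$ arises from $\tilde y'$ by moving an amount $d_l\ge0$ from entry $l$ to entry $l+1$, for each $l$. If $d_l>0$, then $-d_l$ is one of the gaps $y_l'-v_l$, $v_l-y_{l+1}'$. Hence, in $(tx)|_4$,
\[y_2'\ge\tilde y_2'-d_2,\qquad y_3'\le\tilde y_3'+d_2,\qquad w'\le E\le-d_2.\]
So $E<e^*$, and $y'$ is good after translation to depth $0$. The claim follows from Propositions \ref{prop:A4} and \ref{prop:B4}.

If $\gamma_j<0$, then $w'<0$, and nearby the state $(b,y',w')$ depends only on $y$ and $v$. So membership in $\mathcal N$ is almost everywhere independent of $w$ near the current state. The same then holds near the initial state. This contradicts the minimality of $w$.

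If $\gamma_j=0$, then $y_j'$ lies strictly inside slot $j$. So $t$ unfreezes this slot for all nearby patterns, and freezes no other. By Lemma \ref{lem:center}, this contradicts the minimality of $r$.

\emph{Step 4: no frozen slot is entered.} Then $(*)$ holds for $\tilde\lambda$. By Lemma \ref{lem:enter} we are in the central case, and slot $4$ is the only frozen slot. Put $\delta=\tilde\lambda_4-\tilde\lambda_5$. After at most one jump we are at a bad state with $a\in\{m_4,m_5\}$ and $y_4=\tilde\lambda_5$. As in the proof of $(A_n)$, there is $v\in\Omega_0(y,m_2)$ with $v_3-y_4<\delta/4$.

Apply $t$. Since $y_2'>\lambda_3>y_3'$, the pattern $(tx)|_4$ has $E\le0<e^*$. So Proposition \ref{prop:B4} and Lemma \ref{lem:center} apply to almost all nearby patterns. If $v_3<\lambda_4$, then slot $4$ has been unfrozen. Otherwise $w'\le v_3-y_4'<-3\delta/4$, so either the slot is eventually unfrozen or the ratio \eqref{eq:ratio} drops by more than $1/2$. Each possibility contradicts Step 1. \qed

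\section{Ergodicity and large orbits}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Extend the invariant function $f$ by zero to all of $X(\lambda,m)$. If $n\ge5$, the fourth row varies freely, so Lemma \ref{lem:irr} applies for every $\lambda$. If $n=4$, it applies for almost every $\lambda$. Irrational rotations are ergodic, so $f$ is essentially constant on almost every twisting circle. Hence, for almost every $x$ and every chain $\Phi$, we have $f(\Phi(x,s))=f(x)$ for almost all $s$.

Take a generic mixed $x$, with infinite orbit if $n=4$. By $(A_n)$ and $(B_n)$, or by Proposition \ref{prop:four}, almost every such pattern of the same depth has the form $\Phi(x,s)$. The maps $s\mapsto\Phi(x,s)$ have countably many affine pieces. Those of rank less than $d-1$ have null images in the level set of $W$. Each of the others pushes Lebesgue measure to a measure equivalent to Lebesgue measure on its image. So $f=f(x)$ at almost all these patterns.
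\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cone}]
For an upper split Gelfand-Tsetlin pattern, Theorem \ref{thm:split} gives $\bar\mu_i\le\min\mu$ for all $i$. Summing gives $|\lambda|-\lambda_1\le(n-1)\min\mu$. With the dual statement, \eqref{eq:cone} implies that all Gelfand-Tsetlin patterns in $X(\lambda,m)$ are mixed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tab}]
The set $\mathcal T_N$ consists of the lattice points of $NK$, where $K$ is a bounded invariant polyhedral region. Almost every point of $K$ is mixed and has distinct multiplicities.

(1) By the proof of Theorem \ref{thm:main}, almost every $x\in K$ has a chain $\Phi$ and open boxes $U\ni x$ and $J\subset\mathbb R^r$ with the following properties.
\begin{itemize}
\item Every stage of $\Phi$ is linear on $U\times J$, and $\Phi$ has rank $d-1$ in $s$.
\item At each slide, the length $L$ and one rotation $\tau$ from Lemma \ref{lem:rot} are nonproportional integral linear forms in the pattern being slid.
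\end{itemize}
Finitely many boxes $U$ cover all but an arbitrarily small part of $K$. So it suffices to treat one.

The upper density of lattice points with $\gcd(\tau,L)>k$ tends to $0$ as $k\to\infty$. Restrict $s$ to $NJ\cap k!\,\mathbb Z^r$. A slide at which $\gcd(\tau,L)\le k$ is then performed by an element of $\B_n$. For each fixed $s$, every stage of the chain is injective in $T$. So for large $k$ and $N$, all but an arbitrarily small fraction of the pairs $(T,s)$ have $\Phi(T,s)\in\B_nT$.

Consequently, for all but a small fraction of $T\in NU$, this holds for at least half of the $s$. Their images give at least a constant times $N^{d-1}$ tableaux. On the other hand, $[T]$ has $O(N^{d-1})$ elements.

(2) By Theorem \ref{thm:main}, the projection of $\psi$ to the invariant subspace of $L^2(K)$ is a function of shape, depth and unordered weight. By the mean ergodic theorem, it lies in the closed convex hull of the functions $\psi\circ g$. So some finite convex combination $\psi_1$ of these is arbitrarily close in $L^2(K)$ to a continuous function $\chi$ of the three invariants.

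Both functions are continuous, so they are also close in mean square on $\mathcal T_N/N$ for large $N$. Averaging over orbits and averaging over the sets $[T]$ are both contractions. Each fixes $\chi$, and each takes the same value on $\psi$ and $\psi_1$. So the two averages of $\psi$ are close in mean square, and Chebyshev's inequality finishes the proof.
\end{proof}

\end{document}
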